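\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exms}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\divf}{{\rm div}}
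\newcommand{\ov}{\overline}

\begin{document}

\title[An existence theorem for zero cycles with modulus]
{An existence theorem for zero cycles with modulus over the complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a smooth complex variety. Suppose that a map from $U$ to a Hausdorff
abelian group is given, on every curve, by a continuous homomorphism on a
generalized Jacobian. We show that it is then a morphism to an algebraic group
followed by a continuous homomorphism and a translation. Neither continuity in
several variables nor a bound on the moduli is assumed.

It follows that the Albanese variety with modulus is universal for all Borel
homomorphisms from $\CH_0(X|D)_{\deg 0}$ to Polish groups. We also deduce that the
Abel-Jacobi map with modulus is injective exactly when rational equivalence has a
complete Borel invariant. The same results hold for the Levine-Weibel Chow group of a
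reduced Cohen-Macaulay projective scheme.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A morphism from a smooth curve to a commutative algebraic group has a modulus: it
kills the divisor of every function which is close enough to $1$ at the points at
infinity. This theorem of Rosenlicht leads to the generalized Jacobians and to the
class field theory of curves \cite{Serre}.

In higher dimension, the role of the generalized Jacobian is shared by two objects. The
first is the Chow group $\CH_0(X|D)$ of 0-cycles with modulus, introduced by Kerz and
Saito \cite{KS}. Over a finite field they proved an existence theorem for it, which
glues characters given on the curves of a variety, with bounded ramification, to a
character of its fundamental group. The second is the Albanese variety with modulus
$\Alb(X|D)$ of Binda and Krishna \cite{BK}. They obtained it from the Albanese variety
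of Esnault, Srinivas and Viehweg \cite{ESV} for the double of $X$ along $D$, and showed
that the Abel-Jacobi map
\[
\rho_{X|D}\colon \CH_0(X|D)_{\deg 0}\to \Alb(X|D)
\]
is universal among the regular homomorphisms to algebraic groups.

Over $\C$, the kernel of $\rho_{X|D}$ is often very large \cite{Mumford}, even for
$X=\mathbb P^2$ \cite{BK}. The usual invariants which detect it involve derivations of
$\C$ or tensor products of real vector spaces over $\Q$. One may ask whether it also
has invariants of an analytic nature, with values in a real torus or a Banach space for
instance. The universal property of $\rho_{X|D}$ says nothing about these, since it
concerns only maps which are known to be algebraic. In this paper we show that there
are none, by proving a complex counterpart of the existence theorem.

\subsection{The existence theorem}
For a smooth curve $C$, let $J_m(C)$ be the generalized Jacobian whose modulus is $m$
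times the reduced divisor at infinity.

\begin{thm}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:bounded}]\label{thm:I1}
Let $U$ be a smooth connected quasi-projective variety over $\C$, let $G$ be a
Hausdorff topological abelian group and let $\phi\colon U(\C)\to G$ be a map. Assume
that for every morphism $C\to U$ from a smooth connected curve, the homomorphism
induced by $\phi$ on the divisors of degree zero factors through a continuous
homomorphism $J_m(C)\to G$, for some $m$ depending on $C$.

Then there are a connected commutative algebraic group $H$, a morphism
$\alpha\colon U\to H$ and a continuous homomorphism $\psi\colon H(\C)\to G$ such that
$\phi-\psi\circ\alpha$ is constant. Moreover, if $X$ is a smooth projective
compactification of $U$ whose boundary is a divisor, then $\phi$ factors through
$\CH_0(X|D)$ for some $D$ supported on the boundary.
\end{thm}

Thus the bound on ramification, which is a hypothesis over finite fields, is here a
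part of the conclusion. The group $G$ need not have any non-trivial continuous
character.

\subsection{Analytic invariants of 0-cycles}\label{sec:settings}
We apply this in two settings.
\begin{enumerate}
\item[(M)] $X$ is a smooth connected projective variety over $\C$ and $D$ is an
effective Cartier divisor on it. We set $U=X\setminus D$ and
$\sA=\CH_0(X|D)_{\deg 0}$, and we write $\rho\colon\sA\to\Alb$ for $\rho_{X|D}$.
\item[(S)] $Y$ is a reduced equidimensional Cohen-Macaulay projective scheme over $\C$
of positive dimension. We set $U=Y_{\rm reg}$ and let $\sA$ be the subgroup of the
Levine-Weibel Chow group \cite{LW} formed by the classes of degree zero on each
irreducible component. We write $\rho\colon\sA\to\Alb$ for the map of \cite{ESV}.
\end{enumerate}
The doubles of \cite{BK} are examples of (S). In both settings, we fix a point $x_i$ on
each connected component $U_i$ of $U$ and define $\pi\colon U(\C)\to\sA$ by
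$\pi(x)=[x]-[x_i]$ for $x\in U_i$.

\begin{thm}[see Theorem~\ref{thm:Borel}]\label{thm:I2}
Let $\theta\colon\sA\to G$ be a homomorphism to a topological abelian group. Assume
that $G$ is Hausdorff and $\theta\circ\pi$ is continuous, or that $G$ is Polish and
$\theta\circ\pi$ is Borel. Then $\theta=\psi\circ\rho$ for a unique continuous
homomorphism $\psi\colon\Alb(\C)\to G$.
\end{thm}

In particular, give $\sA$ the finest group topology which makes $\pi$ continuous. Then
the closure of zero is $\Ker(\rho)$, and the largest Hausdorff quotient is the Lie
group $\Alb(\C)$.

\subsection{A criterion for finite dimensionality}
The proof of Theorem~\ref{thm:I1} uses the topology of $G$ only to know that certain
subgroups of Lie groups are closed. We can therefore apply it to the Chow group itself.

\begin{thm}[see \S\ref{sec:criterion}]\label{thm:I3}
In either setting, the following are equivalent.
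\begin{enumerate}
\item The map $\rho$ is an isomorphism.
\item For every finite family of smooth connected curves $C_j\to U$ and every $m\gg0$,
the kernel of $\prod_jJ_m(C_j)\to\sA$ is an algebraic subgroup.
\item All these kernels are closed in the Euclidean topology.
\item For every $n$, there is a real-valued Borel function on
$(\coprod_iU_i\times U_i)^n$ which takes the same value at two points
$(y_l,z_l)_{l}$ and $(y'_l,z'_l)_{l}$ if and only if $\sum_l([y_l]-[z_l])$ and
$\sum_l([y'_l]-[z'_l])$ are rationally equivalent.
\end{enumerate}
\end{thm}

No additivity is required of the functions in (4). For a surface with modulus, these
conditions hold if $H^2(X,\sO_X(-D))=0$, by \cite[Theorem~1.3]{BK} and the recent proof
of Bloch's conjecture \cite{OAI}. They fail for $\mathbb P^2$ with a smooth cubic as
modulus, by an example in \cite{BK}. Neither fact is used below.

\subsection{Scope and earlier work}
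These theorems fall short of the central problem of the subject, which is to compute
$\Ker(\rho)$ in terms of cohomology. They prove no new case of the conjectures of Bloch
and Beilinson. What they determine is how much of the Chow group can be seen by
continuous or Borel invariants.

For $D=0$, Theorems~\ref{thm:I2} and~\ref{thm:I3} follow quickly from Roitman's theorem
\cite{Roitman}, because the torsion points of an abelian variety are dense. We regard
that case as known. The torsion theorem with modulus of \cite{BK} does not suffice in
general, since the torsion is not dense in $\C^\times$ and is trivial in $\C$. Our
contribution is the treatment of these non-compact directions.

Theorem~\ref{thm:I1} is modelled on the existence theorems of Wiesend \cite{Wiesend}
and Kerz-Saito \cite{KS}. The proof borrows the use of relative Picard groups and the
rigidity argument for torsion from Suslin and Voevodsky \cite{SV}. The passage from
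closed 1-forms to algebraic groups goes back to Faltings and W\"ustholz \cite{FW}.
Earlier results of the same flavour are the triviality of continuous Steinberg symbols
on $\C$ \cite[Appendix]{Milnor} and Bloch's characterization of the dilogarithm among
measurable functions \cite{Bloch}.

\subsection{Outline of the proofs}
In \S\ref{sec:rec} we isolate the properties of $G$ which are needed and state the main
theorem in that generality. It is proved by induction on $\dim U$, using the fibrations
in curves of \S\ref{sec:fam}. A generalized Jacobian is the sum of a compact group and
a linear group. We show in \S\ref{sec:Lie} that the image of the compact part does not
depend on the fibre. The linear part gives a map from the base to a group of
homomorphisms, to which the induction hypothesis applies. This confines $\phi$ to a
finite-dimensional Lie group. In \S\ref{sec:proof} we show that the differential of
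$\phi$ is then the real part of an algebraic 1-form, and we construct $H$. The
applications are in \S\ref{sec:app}.

\section*{Notations}
All schemes are of finite type over $\C$, and a variety is identified with its set of
complex points. A \emph{curve} is smooth and connected unless we say otherwise. We
write $\ov C$ for its smooth compactification, $\partial C$ for the reduced divisor
$\ov C\setminus C$, and $\sZ_0(C)_0$ for the group of divisors of degree zero on $C$.
All groups are abelian. A \emph{Lie group} is a connected abelian real Lie group. Such
a group has a finitely generated dense subgroup, and a continuous surjective
homomorphism of Lie groups is open. Closedness and density of subgroups of Lie groups
refer to the Euclidean topology.

\section{Reciprocity maps}\label{sec:rec}
This section fixes the class of maps to be studied and collects their formal
properties.

\subsection{Generalized Jacobians}\label{sec:Jac}
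We use the following facts from \cite[Chapters III and V]{Serre}. Let $C$ be a curve
and $m\ge1$. The quotient of $\sZ_0(C)_0$ by the divisors of the functions congruent to
$1$ modulo $m\partial C$ is a connected algebraic group $J_m(C)$. There is an exact
sequence
\begin{equation}\label{eq:Jac}
\sO(m\partial C)^\times\to J_m(C)\to\Jac(\ov C)\to0,
\end{equation}
where $\sO(m\partial C)$ is the ring of the finite scheme $m\partial C$. If $f$ is a
unit along $\partial C$, then the class of $\divf(f)$ is the image of $f$ under the
first arrow, up to a fixed sign. A morphism from $C$ to a commutative algebraic group
$H$ induces a homomorphism of algebraic groups $J_m(C)\to H$ for all $m\gg0$. Finally,
the morphism
\begin{equation}\label{eq:sum}
C^{2n}\to J_m(C),\qquad (y_l,z_l)_l\mapsto\sum_l([y_l]-[z_l]),
\end{equation}
is surjective for $n\gg0$. It is then a submersion on a dense Zariski open set, and so
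it has a holomorphic section over some non-empty Euclidean open set.

\subsection{Separated groups}

\begin{defn}\label{defn:sep}
A \emph{separated group} is a group $G$ together with a non-empty class of
homomorphisms from Lie groups to $G$, called \emph{continuous}, with the following
properties.
\begin{enumerate}
\item[(S1)] The kernel of a continuous homomorphism is closed.
\item[(S2)] If $h\colon M\to G$ and $h'\colon M'\to G$ are continuous, then so is
$h+h'\colon M\times M'\to G$.
\item[(S3)] Let $u\colon M'\to M$ be a continuous homomorphism of Lie groups. If
$h\colon M\to G$ is continuous, then so is $h\circ u$. The converse holds if $u$ is
surjective.
\end{enumerate}
A \emph{Lie subgroup} of $G$ is the image of a continuous homomorphism.
\end{defn}

By the axioms, the continuous homomorphisms from $M$ to $G$ form a group
$\Hom_c(M,G)$, and two of them which agree on a dense subgroup are equal. A finite sum
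of Lie subgroups is a Lie subgroup.

\begin{exms}\label{exms:sep}
(a) A Hausdorff topological group is separated, with the usual meaning of continuity.
Lie groups are always regarded as separated groups in this way.

(b) Let $h_i\colon M_i\to G$ be a family of homomorphisms from Lie groups to an
abstract group. Assume that $\prod_{i\in I}M_i\to G$ has closed kernel for every finite
set $I$ of indices. Its image $G_I$ is then a Lie group, and $G_I\to G_{I'}$ is
continuous for $I\subset I'$. Call $M\to G$ continuous if it factors through a
continuous homomorphism to some $G_I$. This makes $G$ a separated group.

(c) Let $G$ be separated and let $L$ be a Lie group. Call $M\to\Hom_c(L,G)$ continuous
if its composite with evaluation at each point of $L$ is continuous. This makes
$\Hom_c(L,G)$ a separated group. Axiom (S1) holds because an intersection of closed
subgroups is closed.
\end{exms}

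\begin{lem}\label{lem:sep}
Let $G$ be a separated group.
\begin{enumerate}
\item Every Lie subgroup of $G$ is the image of an injective continuous homomorphism
$\iota\colon G_0\to G$. If $h\colon M\to G$ is continuous with values in $\iota(G_0)$,
then $\iota^{-1}\circ h$ is continuous.
\item Let $M,M'$ be Lie groups and let $\beta\colon M\times M'\to G$ be a continuous
homomorphism in each variable. Then there is a continuous homomorphism
$\tilde\beta\colon\Lie(M)\otimes_\R\Lie(M')\to G$ such that
$\beta(\exp u,\exp v)=\tilde\beta(u\otimes v)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we obtain $\iota$ by dividing by a closed kernel and using (S3). The graph of
$\iota^{-1}\circ h$ is the kernel of $h-\iota\colon M\times G_0\to G$, so it is closed.
It is thus a second countable locally compact group, and its projection to $M$ is a
continuous bijection. By the open mapping theorem this projection is a homeomorphism.

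For (2), the continuous homomorphisms $t\mapsto\beta(\exp tu,\exp v)$ and
$t\mapsto\beta(\exp u,\exp tv)$ agree on $\Q$ by biadditivity. Hence they agree on
$\R$, and we get a homomorphism $\tilde\beta$ on the tensor product over $\R$. It is
continuous on each line $\R(u\otimes v)$, and so it is continuous by (S2).
\end{proof}

\subsection{Reciprocity maps and their traces}

\begin{defn}
Let $T$ be a smooth quasi-projective scheme and let $G$ be a separated group. A map
$\phi\colon T\to G$ is a \emph{reciprocity map} if for every morphism $C\to T$ from a
curve, the induced homomorphism $\sZ_0(C)_0\to G$ factors through a continuous
homomorphism $J_m(C)\to G$ for some $m$.
\end{defn}

We extend $\phi$ to 0-cycles by linearity. Sums, differences and pull-backs of
reciprocity maps are reciprocity maps. By (S3), if $\sZ_0(C)_0\to G$ also factors
through $J_{m'}(C)$, then $J_{m'}(C)\to G$ is continuous too.

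\begin{lem}\label{lem:rec}
Let $\phi\colon T\to G$ be a reciprocity map, with $T$ connected.
\begin{enumerate}
\item If $\phi$ maps a non-empty Euclidean open set into a subgroup $G_1\subset G$,
then $\phi(T)\subset G_1$.
\item If $n\phi=0$ for some $n\ge1$, then $\phi$ is constant.
\item Let $T'$ be smooth and quasi-projective, let $Z\to T'$ be finite and flat, and
let $g\colon Z\to T$ be a morphism. Then $t\mapsto\phi(g_*[Z_t])$ is a reciprocity map
on $T'$.
\end{enumerate}
\end{lem}
\begin{proof}
Any two points of $T$ lie in the image of a curve, so in (1) and (2) we may take $T$ to
be a curve $C$. If $\Omega\subset C$ is open and non-empty, the image of $\Omega^{2n}$
under \eqref{eq:sum} has an interior point for $n\gg0$. The differences of points of
$\Omega$ therefore generate the connected group $J_m(C)$, which gives (1). Assertion
(2) holds because $J_m(C)$ is divisible.

In (3) we may take $T'$ to be a curve $C$. Let $C_i$ be the normalizations of the
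reduced irreducible components of $Z$, and let $n_i$ be the multiplicities of these
components. The maps $p_i\colon C_i\to C$ are finite and surjective, and $[Z_t]$ is the
push-forward of $\sum n_ip_i^*[t]$. Pull-back of divisors defines homomorphisms of
algebraic groups $p_i^*\colon J_m(C)\to J_m(C_i)$. It suffices to choose $m$ so that
$\phi$ factors through every $J_m(C_i)$.
\end{proof}

We can now state the main result. Call a continuous homomorphism $\psi\colon H\to G$
from a connected algebraic group \emph{reduced} if its kernel contains no non-zero
connected algebraic subgroup. The kernel of any $\psi$ contains a largest connected
algebraic subgroup, and $\psi$ induces a reduced homomorphism on the quotient by it.

\begin{thm}\label{thm:main}
Let $U$ be a smooth connected quasi-projective variety with a point $x_0$, let $G$ be a
separated group and let $\phi\colon U\to G$ be a reciprocity map. Then there are a
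connected commutative algebraic group $H$, a morphism $\alpha\colon U\to H$ with
$\alpha(x_0)=0$ and a reduced continuous homomorphism $\psi\colon H\to G$ such that
\[
\phi=\phi(x_0)+\psi\circ\alpha.
\]
\end{thm}

The theorem is trivial in dimension zero. From now until the end of its proof, we let
$d=\dim U\ge1$ and assume that it holds in dimension $d-1$ for \emph{all} separated
groups. By (S1), the fibres of a reciprocity map in dimension $d-1$ are then closed in
the Euclidean topology.

\section{Families of generalized Jacobians}\label{sec:fam}
Here we fibre $U$ in curves and show that one modulus works for all the fibres.

\subsection{Good fibrations}\label{sec:good}
Let $x\in U$. By Artin's theorem \cite[Exp.~XI, 3.3]{SGA4}, some Zariski neighbourhood
of $x$ is the complement of a non-empty finite \'etale multisection in a smooth
projective family of connected curves over a smooth base. We make an \'etale base
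change and shrink the base around a point above the image of $x$. This gives the
following data.
\begin{enumerate}
\item A smooth connected affine variety $B$ of dimension $d-1$ and a smooth projective
family of connected curves $\ov\sC\to B$.
\item Pairwise disjoint sections $\sigma,\sigma_1,\dots,\sigma_s$ with $s\ge1$. We set
$\partial=\sum_{i=1}^s\sigma_i(B)$ and $\sC=\ov\sC\setminus\partial$.
\item For each $i$, a function $t_i$ which is an equation of $\sigma_i(B)$ in a
neighbourhood of it.
\item An \'etale morphism $\sC\to U$ whose image contains $x$.
\end{enumerate}
We denote the pull-back of $\phi$ to $\sC$ by the same letter, and the fibre of $\sC$
over $b$ by $C_b$. The divisor $\sigma(B)$ is also written $\sigma$. It is ample, so
its complement is affine.

Let $P_m\to B$ be the group scheme of line bundles of degree zero on $\ov\sC/B$ with a
trivialization along $m\partial$ (see \cite[\S8.1]{BLR}). Its fibre over $b$ is
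$J_m(C_b)$. The functions $t_i$ identify the first term of \eqref{eq:Jac}, for every
$b$, with the fixed group
\[
L_m=\prod_{i=1}^s\big(\C[t]/(t^m)\big)^\times.
\]
We obtain an exact sequence of smooth group schemes
\begin{equation}\label{eq:P}
0\to(L_m/\G_m)\times B\to P_m\to\Jac(\ov\sC/B)\to0.
\end{equation}
Multiplication by $n\ge1$ is surjective with finite kernel on $L_m/\G_m$. It follows
that the $n$-torsion subscheme $P_m[n]$ is finite and \'etale over $B$.

\begin{lem}\label{lem:cycle}
Let $T$ be an affine $B$-scheme and let $\xi\in P_m(T)$. Then there is a closed
subscheme $Z\subset\sC_T$, finite and flat of some degree $N$ over $T$, such that
$\xi(t)$ is the class of $[Z_t]-N[\sigma(t)]$ for every $t\in T$.
\end{lem}
\begin{proof}
Write $\xi=(\sL,\tau)$. As $\sigma$ does not meet $\partial$, we can view $\tau$ as a
nowhere vanishing section of $\sL(N\sigma)$ over $m\partial_T$. For $N\gg0$, it lifts
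to a global section by Serre vanishing. This section is not identically zero on any
fibre. Its zero scheme $Z$ is therefore a relative effective Cartier divisor of degree
$N$. It is disjoint from $\partial_T$, and $\xi$ is the class of $Z-N\sigma$.
\end{proof}

\subsection{A uniform modulus}

\begin{prop}\label{prop:uniform}
There is an $m\ge1$ such that for every $b\in B$, the map $\phi$ induces a continuous
homomorphism $\phi_b\colon J_m(C_b)\to G$.
\end{prop}
\begin{proof}
Let $I$ be the ideal of $\partial$ in the coordinate ring of $\ov\sC\setminus\sigma$.
An element $g\in1+I$ is a section of $\sO(N\sigma)$ for some $N$. As in
Lemma~\ref{lem:cycle}, its zero scheme $Z$ lies in $\sC$ and is finite and flat over
$B$. We have $\divf(g_b)=[Z_b]-N[\sigma(b)]$, where $g_b$ is the restriction of $g$ to
$\ov C_b$. By Lemma~\ref{lem:rec}(3),
\[
\delta_g\colon B\to G,\qquad \delta_g(b)=\phi(\divf(g_b)),
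\]
is a reciprocity map.

Let $B_m$ be the set of points $b$ for which $\sZ_0(C_b)_0\to G$ factors through
$J_m(C_b)$. Consider a rational function on $\ov C_b$ which is congruent to $1$ modulo
$m\partial C_b$. By the Chinese remainder theorem, it is the quotient of two such
functions which are regular outside $\sigma(b)$. These two lift to $1+I^m$. Hence
\[
B_m=\bigcap_{g\in1+I^m}\delta_g^{-1}(0).
\]
This set is closed by the induction hypothesis. The sets $B_m$ cover $B$, so one of
them has an interior point by Baire's theorem. For that $m$, Lemma~\ref{lem:rec}(1)
gives $\delta_g=0$ for all $g\in1+I^m$. Thus $B_m=B$.
\end{proof}

We fix such an $m$ and write $P=P_m$ and $L=L_m$. Let $\Phi\colon P\to G$ be the map
whose restriction to the fibre over $b$ is $\phi_b$. Lemmas~\ref{lem:cycle}
and~\ref{lem:rec}(3) give the following.

\begin{cor}\label{cor:Phi}
If $T$ is smooth and affine and $\xi\colon T\to P$ is a morphism, then $\Phi\circ\xi$
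is a reciprocity map.
\end{cor}

\section{Reduction to Lie groups}\label{sec:Lie}
We keep the fibration of \S\ref{sec:fam}. Let $K_b\subset J_m(C_b)$ be the closure of
the torsion subgroup. It is a compact torus. The torsion of $J_m(C_b)$ maps onto that
of $\Jac(\ov C_b)$ because $L$ is divisible, so $K_b$ maps onto $\Jac(\ov C_b)$.
Therefore
\begin{equation}\label{eq:KL}
J_m(C_b)=K_b+{\rm image}(L).
\end{equation}
We study the two summands in turn.

\subsection{The compact part}

\begin{lem}\label{lem:compact}
The map $\Phi$ is constant on each connected component of $P[n]$, for every $n\ge1$.
The Lie subgroup $\phi_b(K_b)$ of $G$ does not depend on $b$.
\end{lem}
\begin{proof}
A component of $P[n]$ is smooth and affine, and the restriction of $\Phi$ to it is
killed by $n$. It is constant by Corollary~\ref{cor:Phi} and Lemma~\ref{lem:rec}(2).

Each component maps onto $B$. Given $b,b'\in B$ and a torsion point $z\in K_b$, there
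is thus a torsion point $z'\in K_{b'}$ with $\phi_b(z)=\phi_{b'}(z')$. The kernel of
$\phi_b-\phi_{b'}\colon K_b\times K_{b'}\to G$ is compact by (S1). Its image in $K_b$
is closed and contains the torsion, so it is all of $K_b$. Hence
$\phi_b(K_b)\subset\phi_{b'}(K_{b'})$, and we conclude by symmetry.
\end{proof}

\subsection{The linear part}
Let $\chi(b)\in\Hom_c(L,G)$ be the composite of $L\to J_m(C_b)$ with $\phi_b$. We
regard $\Hom_c(L,G)$ as a separated group, as in Examples~\ref{exms:sep}(c).

\begin{lem}\label{lem:chi}
The map $\chi\colon B\to\Hom_c(L,G)$ is a reciprocity map.
\end{lem}
\begin{proof}
An element $\lambda\in L$ defines a section of $P\to B$. By Corollary~\ref{cor:Phi},
the map $\chi_\lambda\colon b\mapsto\chi(b)(\lambda)$ is a reciprocity map. Choose
$\lambda_1,\dots,\lambda_r$ generating a dense subgroup of $L$. Given a curve $C\to B$,
choose $n$ so that each $\chi_{\lambda_j}$ factors through $J_n(C)$.

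Let $z\in\sZ_0(C)_0$ be trivial in $J_n(C)$. The continuous homomorphism
$\chi(z)\colon L\to G$ kills all the $\lambda_j$, so it is zero. Hence $\chi$ induces a
homomorphism $J_n(C)\to\Hom_c(L,G)$. Its evaluation at any $\lambda$ is induced by the
reciprocity map $\chi_\lambda$, and so is continuous.
\end{proof}

Fix $b_0\in B$ and apply the induction hypothesis to $\chi$. We get a morphism
$\alpha'\colon B\to H'$ to a connected commutative algebraic group and a continuous
homomorphism $\psi'\colon H'\to\Hom_c(L,G)$ with $\chi=\chi(b_0)+\psi'\circ\alpha'$.
Lemma~\ref{lem:sep}(2) applies to $\beta(h,\lambda)=\psi'(h)(\lambda)$. It gives a
continuous homomorphism $\tilde\beta\colon\Lie(H')\otimes_\R\Lie(L)\to G$ such that
\begin{equation}\label{eq:chi}
\chi(b)(\exp v)=\chi(b_0)(\exp v)+\tilde\beta(u\otimes v)
\quad\text{whenever }\exp u=\alpha'(b).
\end{equation}

\subsection{The values of $\phi$}

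\begin{prop}\label{prop:Lie}
There are a Lie group $G_0$, an injective continuous homomorphism
$\iota\colon G_0\to G$ and a reciprocity map $\phi_0\colon U\to G_0$ such that
$\phi=\phi(x_0)+\iota\circ\phi_0$.
\end{prop}
\begin{proof}
For $y\in C_b$ we have
\begin{equation}\label{eq:split}
\phi(y)=\phi(\sigma(b))+\phi_b([y]-[\sigma(b)]).
\end{equation}
By the induction hypothesis, the first term stays in one coset of a Lie subgroup as $b$
varies. By \eqref{eq:KL}, Lemma~\ref{lem:compact} and \eqref{eq:chi}, the second term
lies in the Lie subgroup
\[
\phi_{b_0}(K_{b_0})+\chi(b_0)(L)+{\rm image}(\tilde\beta).
\]
So $\phi$ maps the image of $\sC$, which is open in $U$, into a coset of a Lie
subgroup. By Lemma~\ref{lem:rec}(1), it maps all of $U$ into this coset.
Lemma~\ref{lem:sep}(1) now provides $\iota$ and shows that
$\phi_0=\iota^{-1}\circ(\phi-\phi(x_0))$ is a reciprocity map.
\end{proof}

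\section{Proof of the existence theorem}\label{sec:proof}
A Lie group is a product of lines and circles. In \S\ref{sec:analytic} and
\S\ref{sec:form} we assume that $G=\R/\Lambda$, where $\Lambda$ is $0$ or $\Z$. We
return to the general case in \S\ref{sec:end}.

\subsection{Real analyticity}\label{sec:analytic}

\begin{lem}\label{lem:analytic}
A reciprocity map $\phi\colon U\to\R/\Lambda$ is real analytic.
\end{lem}
\begin{proof}
The point $x$ in \S\ref{sec:good} was arbitrary, so it is enough to prove this on
$\sC$. In \eqref{eq:split}, the first term is real analytic by the induction
hypothesis, and $y\mapsto[y]-[\sigma(b)]$ is a morphism $\sC\to P$. It remains to show
that $\Phi$ is real analytic.

Let $\sE$ be the Lie algebra bundle of $P$ over a small ball $\Delta\subset B$. The
exponential $\sE\to P|_\Delta$ is a surjective local biholomorphism. By \eqref{eq:P},
its kernel is a local system on $\Delta$, whose group of sections we call $\Gamma$, and
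the map of real analytic vector bundles
\[
\Delta\times\big((\Gamma\otimes\R)\oplus\Lie(L)\big)\to\sE
\]
is surjective. The homomorphism $\phi_b\circ\exp$ is the reduction modulo $\Lambda$ of
a unique $\R$-linear form $\ell_b$ on $\sE_b$. We have to show that $\ell_b(\gamma)$
and $\ell_b(v)$ are real analytic in $b$, for $\gamma\in\Gamma$ and $v\in\Lie(L)$.

For $n\ge1$, the section $\exp(\gamma/n)$ lies in one component of $P[n]$. By
Lemma~\ref{lem:compact}, we have $\ell_b(\gamma)-\ell_{b'}(\gamma)\in n\Lambda$ for all
$b,b'\in\Delta$. As $n$ is arbitrary, $\ell_b(\gamma)$ is constant.

The homomorphisms $\chi(b_0)\circ\exp$ and $\tilde\beta$ in \eqref{eq:chi} are the
reductions of $\R$-linear forms $\ell'$ and $\ell''$. Choose a holomorphic map
$u\colon\Delta\to\Lie(H')$ with $\exp u=\alpha'$. Two linear forms which agree modulo
$\Lambda$ are equal, so $\ell_b(v)=\ell'(v)+\ell''(u(b)\otimes v)$. This is real
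analytic in $b$.
\end{proof}

\subsection{The differential of a reciprocity map}\label{sec:form}

\begin{lem}\label{lem:form}
If $\phi\colon U\to\R/\Lambda$ is a reciprocity map, then $d\phi={\rm Re}\,\omega$ for
a closed algebraic 1-form $\omega$ on $U$.
\end{lem}
\begin{proof}
Let $\omega$ be twice the $(1,0)$-part of $d\phi$, so that $d\phi={\rm Re}\,\omega$.
The differential of a continuous homomorphism $J_m(C)\to\R/\Lambda$ is the real part of
an invariant algebraic 1-form. Hence on every curve $C\to U$, the function $\phi$ is
harmonic and the form $\omega$ is algebraic. Every tangent vector of $U$ is tangent to
a curve, so $\phi$ is pluriharmonic. Thus $\omega$ is holomorphic and closed.

Choose a smooth projective compactification $X$ of $U$ whose boundary is a divisor $E$.
At a smooth point of $E$, choose algebraic local coordinates $t,y_2,\dots,y_d$ with
$E=\{t=0\}$. On a small polydisc minus $E$, write
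\[
\omega=g\,dt+\sum_ig_i\,dy_i,\qquad g=\sum_{n\in\Z}c_n(y)t^n,
\]
with $c_n$ holomorphic. Each slice on which $y$ is constant is a piece of an algebraic
curve. So for each $y$, only finitely many $c_n(y)$ with $n<0$ are non-zero. By Baire's
theorem there is a point $y$ at which no non-zero function $c_n$ vanishes. It follows
that $g$ is meromorphic. Since $\omega$ is closed, we have
$\partial g_i/\partial t=\partial g/\partial y_i$. Comparing Laurent series, we see
that each $g_i$ is meromorphic too.

The smooth locus of $E$ has finitely many connected components, and $\omega$ has a pole
of finite order along each. So for some $n$, it is a holomorphic section of
$\Omega^1_X(nE)$ outside the singular locus of $E$. It extends to $X$ by Hartogs'
theorem and is algebraic by GAGA.
\end{proof}

\begin{lem}\label{lem:affine}
Let $\phi\colon U\to\R/\Lambda$ be a reciprocity map and let $V\subset U$ be an affine
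open set containing $x_0$. Then there are a morphism $\alpha\colon V\to H$ to a
connected commutative algebraic group, with $\alpha(x_0)=0$, and a continuous
homomorphism $\psi\colon H\to\R/\Lambda$ such that
$\phi|_V=\phi(x_0)+\psi\circ\alpha$.
\end{lem}
\begin{proof}
Let $a\colon V\to A$ be the Albanese morphism to a semi-abelian variety. It induces an
isomorphism $H_1(V,\Z)/{\rm torsion}\simeq H_1(A,\Z)$ \cite{Iitaka}. Let $A^\natural$
be the universal vector extension of $A$. Its invariant 1-forms map isomorphically onto
$H^1(A^\natural,\C)=H^1(A,\C)$ \cite[\S10.1]{Deligne}. Since $V$ is affine, $a$ lifts
to a morphism $a^\natural\colon V\to A^\natural$.

Let $\omega$ be the form of Lemma~\ref{lem:form}. There is an invariant form $\omega_0$
such that $\omega-a^{\natural*}\omega_0$ has zero class in $H^1(V,\C)$. The algebraic
de Rham complex of $V$ computes this group \cite{Groth}, so the difference is $df$ for
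a regular function $f$. Set $H=A^\natural\times\G_a$ and let $\alpha$ be the translate
of $(a^\natural,f)$ which sends $x_0$ to $0$. Then $\omega=\alpha^*\omega_1$ for an
invariant form $\omega_1$ on $H$.

The periods of $d\phi$ lie in $\Lambda$, and $H_1(V,\Z)\to H_1(H,\Z)$ is surjective.
Hence the periods of ${\rm Re}\,\omega_1$ lie in $\Lambda$. Integrating this form from
$0$ defines a continuous homomorphism $\psi\colon H\to\R/\Lambda$, and
$\phi-\psi\circ\alpha$ has zero differential on $V$.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an affine open set $V\subset U$ containing $x_0$. Write the group $G_0$ of
Proposition~\ref{prop:Lie} as a product of lines and circles, and apply
Lemma~\ref{lem:affine} to each coordinate of $\phi_0$. Taking the product and composing
with $\iota$, we obtain $\alpha\colon V\to H$ and $\psi\colon H\to G$ with
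$\phi=\phi(x_0)+\psi\circ\alpha$ on $V$. After passing to a quotient of $H$, we may
assume that $\psi$ is reduced. We must extend $\alpha$ to $U$.

Let $C\to U$ be a curve in which the preimage $C_0$ of $V$ is non-empty. For $m\gg0$,
the map $\alpha$ induces a homomorphism of algebraic groups $J_m(C_0)\to H$, and $\phi$
induces a homomorphism $J_m(C)\to G$. By \eqref{eq:Jac}, the kernel of the surjection
$J_m(C_0)\to J_m(C)$ is connected. Its image in $H$ is killed by $\psi$, and so it is
zero. Thus $J_m(C_0)\to H$ factors through $J_m(C)$. It follows that $\alpha|_{C_0}$
extends to a morphism $C\to H$, and that $\phi=\phi(x_0)+\psi\circ\alpha$ holds on $C$.

Embed $H$ as an open subset of a projective variety $\ov H$. The rational map
$U\dashrightarrow\ov H$ is defined outside a closed set of codimension at least two.
Every point of $U$ lies on a curve meeting $V$, so by the previous paragraph all its
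values lie in $H$. By Weil's theorem, a rational map from a smooth variety to an
algebraic group which is defined in codimension one is a morphism
\cite[\S4.4, Theorem~1]{BLR}. So $\alpha$ extends to $U$. The formula for $\phi$ holds
everywhere, since it holds on every curve meeting $V$.
\end{proof}

\begin{cor}\label{cor:bounded}
Let $X$ be a smooth projective compactification of $U$ whose boundary is a divisor $E$.
Every reciprocity map on $U$ factors through $\CH_0(X|nE)$ for some $n\ge1$.
\end{cor}
\begin{proof}
The relations in $\CH_0(X|nE)$ have degree zero, so it suffices to treat the morphism
$\alpha$ of Theorem~\ref{thm:main}. Choose $n$ such that the pull-backs of the
invariant 1-forms of $H$ are sections of $\Omega^1_X(nE)$. Let $\nu\colon\ov C\to X$ be
a finite morphism from a projective curve, with $C=\nu^{-1}(U)$ non-empty. For $m\gg0$,
let $N$ be the kernel of the map from $J_m(C)$ to the generalized Jacobian with modulus
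$n\nu^*E$. It is connected.

The invariant forms of the latter Jacobian are the sections of
$\Omega^1_{\ov C}(n\nu^*E)$ \cite[Chapter V, \S10]{Serre}. So the invariant forms of
$H$ pull back to zero on $N$, and $N\to H$ is zero. This says that $\alpha$ kills
$\nu_*\divf(f)$ whenever $f\equiv1$ modulo $n\nu^*E$.
\end{proof}

\begin{remk}
Some separation hypothesis on $G$ is needed. The map
$\C^2\to\Omega^1_{\C/\Q}$ given by $(x,y)\mapsto x\,dy$ has a modulus on every curve,
by the residue theorem. On the line $x=1$ it is an additive map with kernel $\ov\Q$,
which is not closed.

The uncountability of $\C$ is needed as well. Let $F_1,F_2,\dots$ be equations of the
irreducible curves in $\mathbb A^2_{\ov\Q}$. For any sequence $c_n\in\ov\Q$, the series
$\sum_nc_nF_1\cdots F_n$ defines a function on $\mathbb A^2(\ov\Q)$ which is regular on
every curve. There are uncountably many such functions, and only countably many
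polynomials over $\ov\Q$.
\end{remk}

\section{Applications to the Chow groups of 0-cycles}\label{sec:app}
We now work in the settings (M) and (S) of \S\ref{sec:settings} and prove
Theorems~\ref{thm:I2} and~\ref{thm:I3}.

\subsection{Rational equivalence and generalized Jacobians}
Let $\sZ_0(U)_0$ be the group of 0-cycles of degree zero on each component of $U$. The
group $\sA$ is its quotient by the following relations.

In (M), they are the cycles $\nu_*\divf(f)$. Here $\nu\colon\ov C\to X$ is a finite
morphism from a projective curve whose image is not contained in $D$, and $f\equiv1$
modulo $\nu^*D$.

In (S), let $W\subset Y$ be a reduced Cartier curve. This is a reduced closed subscheme
of pure dimension one which meets $Y_{\rm sing}$ in a finite set and is defined by a
regular sequence at the points of this set. The relations are the divisors of the
rational functions on such $W$ which are non-zero on each component and are units along
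$W\cap Y_{\rm sing}$. Reduced Cartier curves suffice by \cite[Lemma~1.4]{Levine} (see
also \cite[\S3]{BK}).

In both settings, $\rho$ is surjective and $\rho\circ\pi$ is a morphism. If
$\theta\colon\sA\to H$ is a homomorphism to a commutative algebraic group such that
$\theta\circ\pi$ is a morphism, then $\theta$ is the composite of $\rho$ with a
homomorphism of algebraic groups. This is \cite[Theorem~1.1]{BK} in (M) and
\cite[Theorem~1]{ESV} in (S).

\begin{lem}\label{lem:relations}
In both settings, the following hold.
\begin{enumerate}
\item For every curve $C\to U$, the map $\sZ_0(C)_0\to\sA$ factors through $J_m(C)$ for
$m\gg0$.
\item The kernel of $\sZ_0(U)_0\to\sA$ is generated by the images of groups
$R\subset\bigoplus_j\sZ_0(C_j)_0$, each attached to a finite family of curves
$C_j\to U$, such that the image of $R$ in $\prod_jJ_m(C_j)$ is a connected algebraic
subgroup for $m\gg0$.
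\end{enumerate}
\end{lem}
\begin{proof}
Consider (M). Assertion (1) follows from the definition, since $C\to U$ extends to
$\ov C\to X$ and the pull-back of $D$ is at most $m\partial C$ for $m\gg0$. For (2), we
take the single curve $C=\nu^{-1}(U)$. By \eqref{eq:Jac}, the relations on it map onto
the image of the connected group of elements of $\sO(m\partial C)^\times$ which are
congruent to $1$ modulo $\nu^*D$.

Consider (S). For a reduced Cartier curve $W$, let $C_j$ be the components of the
normalization of $W\cap U$, and let $\sO$ be the ring of rational functions on $W$
which are regular along $W\cap Y_{\rm sing}$. The image of $\sO^\times$ in
$\prod_j\sO(m\partial C_j)^\times$ is the unit group of a finite-dimensional
$\C$-algebra. It is therefore connected, and (2) follows from \eqref{eq:Jac}.

For $m\gg0$, a function on $C_1$ congruent to $1$ modulo $m\partial C_1$ is congruent
to $1$ modulo the conductor of $\sO$. Extended by $1$ on the other components, it lies
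in $\sO^\times$. So (1) holds for $C_1$. It then holds for any curve $C$ mapping to
$C_1$, because $C\to C_1$ induces $J_{m'}(C)\to J_m(C_1)$ for $m'\gg0$.

It remains to show that every integral closed curve $W_1\subset Y$ meeting $U$ is a
component of a reduced Cartier curve. Let $W$ be the intersection of $Y$ with
$\dim Y-1$ general hypersurfaces of large degree containing $W_1$. By Bertini's
theorem, $W$ has pure dimension one, meets $Y_{\rm sing}$ in a finite set and is
generically reduced. Since $Y$ is Cohen-Macaulay, $W$ is locally defined by a regular
sequence and has no embedded points. Hence it is a reduced Cartier curve.
\end{proof}

\begin{prop}\label{prop:factor}
Let $\theta\colon\sA\to G$ be a homomorphism to a separated group. If $\theta\circ\pi$
is a reciprocity map, then $\theta=\psi\circ\rho$ for a unique continuous homomorphism
$\psi\colon\Alb\to G$.
\end{prop}
\begin{proof}
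Apply Theorem~\ref{thm:main} on each component $U_i$, take the product of the resulting
groups, and pass to a quotient. We obtain a morphism $\alpha\colon U\to H$ with
$\alpha(x_i)=0$ and a reduced continuous homomorphism $\psi_1\colon H\to G$ such that
$\theta\circ\pi=\psi_1\circ\alpha$.

Let $R$ be as in Lemma~\ref{lem:relations}(2). For $m\gg0$, the map $\alpha$ induces a
homomorphism of algebraic groups $\prod_jJ_m(C_j)\to H$. So $\alpha(R)$ is a connected
algebraic subgroup of $H$. It is killed by $\psi_1$, because $R$ maps to zero in $\sA$.
As $\psi_1$ is reduced, $\alpha(R)=0$. Hence $\alpha$ induces a homomorphism
$\alpha_*\colon\sA\to H$, and $\theta=\psi_1\circ\alpha_*$. Since
$\alpha_*\circ\pi=\alpha$ is a morphism, $\alpha_*$ factors through a homomorphism of
algebraic groups $\Alb\to H$. Uniqueness follows from the surjectivity of $\rho$.
\end{proof}

\subsection{Continuous and Borel homomorphisms}

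\begin{thm}\label{thm:Borel}
Let $\theta\colon\sA\to G$ be a homomorphism to a Hausdorff topological group. Assume
that $\theta\circ\pi$ is continuous on every curve $C\to U$, or that $G$ is Polish and
$\theta\circ\pi$ is Borel on every such curve. Then $\theta=\psi\circ\rho$ for a unique
continuous homomorphism $\psi\colon\Alb\to G$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:relations}(1), every curve $C\to U$ gives a homomorphism
$h\colon J_m(C)\to G$. Using a local holomorphic section of \eqref{eq:sum}, we see that
$h$ is continuous (resp.\ Borel) on a non-empty open set. Countably many translates of
this set cover $J_m(C)$, so $h$ is continuous (resp.\ Borel) everywhere. A Borel
homomorphism of Polish groups is continuous \cite[Theorem~9.10]{Kechris}. In both cases
$\theta\circ\pi$ is a reciprocity map, and Proposition~\ref{prop:factor} applies.
\end{proof}

\subsection{Finite dimensionality}\label{sec:criterion}

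\begin{proof}[Proof of Theorem~\ref{thm:I3}]
Assume (1). The kernels in (2) are then those of homomorphisms of algebraic groups
$\prod_jJ_m(C_j)\to\Alb$, so (2) holds. We get (4) by composing $\rho$ with a Borel
injection $\Alb\to\R$. It is clear that (2) implies (3).

Assume (4). Let $J=\prod_jJ_m(C_j)$ and let $N$ be the kernel of $J\to\sA$. A
surjective morphism of complex varieties has a Borel section, by generic smoothness and
Noetherian induction. Applying this to the product of the maps \eqref{eq:sum}, we get
from (4) a Borel function $F\colon J\to\R$ whose non-empty fibres are the cosets of
$N$. We restrict $F$ to the closure $\ov N$. A Borel subset of $\ov N$ which is
invariant under the dense subgroup $N$ is meagre or comeagre
\cite[Theorem~8.46]{Kechris}. Applying this to the preimages of the intervals with
rational ends, we find that $F$ is constant on a comeagre subset of $\ov N$. So one
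coset of $N$ in $\ov N$ is comeagre. By translation they all are, and hence there is
only one. Thus $N$ is closed, which is (3).

Finally, assume (3). By Examples~\ref{exms:sep}(b), the maps $J_m(C)\to\sA$ make $\sA$
a separated group, and $\pi$ is a reciprocity map for this structure. We apply
Proposition~\ref{prop:factor} to the identity of $\sA$. It shows that the identity
factors through $\rho$. Hence $\rho$ is injective, and (1) holds.
\end{proof}

\end{document}
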